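\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vmc}{\textsc{Vertex Multicut}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{Vertex Multicut in $2^{\Oh(k\log\log k)}$ Time,\\
and Multicuts and Directed Feedback Sets with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\vmc{} asks for at most $k$ vertices of an undirected graph whose deletion separates all pairs in a given list. We solve it deterministically in time $2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}$. The best previous bound was $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ [Chu et al., 2026], and three separate steps of that algorithm each cost $k^{\Oh(k)}$. We make two of them single-exponential: guessing how the solution partitions the terminals, and reducing to the case of two labels per vertex. We perform the third, shadow removal, at cost $2^{\Oh(k\log\log k)}$. We also give randomized \textsf{FPT} algorithms for \vmc{} and \textsc{Directed Feedback Vertex Set} when the solution must be independent in a given linear matroid. This answers a question of Banik, Fomin, Golovach, Inamdar, Jana and Saurabh.
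\end{abstract}

\section{Introduction}

Much of the toolbox for parameterized graph separation was developed for the following problem.

\boxedtext{\vmc\\[2pt]
\textbf{Input:} An undirected graph $G$, a set $\cR$ of vertex pairs (\emph{requests}), and an integer $k$.\\
\textbf{Question:} Is there a set $X\subseteq V(G)$ of size at most $k$ (a \emph{multicut}) such that no component of $G-X$ contains both ends of a request?}

Marx and Razgon~\cite{MR} and Bousquet, Daligault and Thomass\'e~\cite{BDT} proved independently that the problem is fixed-parameter tractable (\textsf{FPT}). The algorithm of~\cite{MR} runs in time $\Oh^*(2^{\Oh(k^3)})$, where $\Oh^*$ hides polynomial factors, and it introduced the technique of \emph{shadow removal}. The improved shadow removal of Chitnis et al.~\cite{CCHM} leads to $\Oh^*(k^{\Oh(k^2)})$. The current record is $\Oh^*(k^{\Oh(k)})$, due to Chu, Liu, Lokshtanov, Peng, Tian and Xiao~\cite{Chu}. Single-exponential time is known for finding a $2$-approximate solution~\cite{LMRSZ}.

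Banik et al.~\cite{Banik} studied cut problems under matroid constraints. In the \textsc{Independent} version of a vertex-deletion problem, the input also contains a matrix with one column per vertex, and the columns of the deleted vertices must be linearly independent. They gave \textsf{FPT} algorithms for the independent versions of \textsc{Vertex $(s,t)$-Cut}, \textsc{Odd Cycle Transversal} and \textsc{Multiway Cut}. They asked for single-exponential algorithms for these problems, and for \textsf{FPT} algorithms for the independent versions of \vmc{} and \textsc{Directed Feedback Vertex Set} (DFVS). For \vmc, the running time is an issue even without a matroid. We therefore consider two questions.

\boxedtext{\textbf{Question 1.} Can \vmc{} be solved in time $\Oh^*(2^{o(k\log k)})$?\\[2pt]
\textbf{Question 2.} Are \textsc{Independent} \vmc{} and \textsc{Independent} DFVS \textsf{FPT}?}

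\subsection{Our Results and Methods}

We answer both questions positively; see Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
\vmc{} can be solved deterministically in time $2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}$.
\end{theorem}

\begin{theorem}\label{thm:matroid}
For matroids represented over a finite field or over $\mathbb{Q}$, \textsc{Independent} \vmc{} can be solved in time $2^{\Oh(k^4\log k)}\cdot n^{\Oh(1)}$, and \textsc{Independent} \textup{DFVS} in time $2^{\Oh(k^8\log k)}\cdot n^{\Oh(1)}$. The algorithms are randomized. They reject every no-instance and accept every yes-instance with probability at least $1/2$.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Problem or step} & \textbf{Previous} & \textbf{This paper}\\\hline\hline
\vmc & $k^{\Oh(k)}$~\cite{Chu} & $2^{\Oh(k\log\log k)}$\\\hline
\quad undirected shadow removal & $k^{\Oh(k)}$~\cite{Chu} & $2^{\Oh(k\log\log k)}$\\\hline
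\quad partition of the terminals & $k^{\Oh(k)}$~\cite{MR} & $2^{\Oh(k)}$\\\hline
\quad reduction to two labels & $k^{\Oh(k)}$~\cite{Chu} & $2^{\Oh(k)}$\\\hline
\textsc{Independent} \vmc & open~\cite{Banik} & $2^{\Oh(k^4\log k)}$\\\hline
\textsc{Independent} DFVS & open~\cite{Banik} & $2^{\Oh(k^8\log k)}$\\\hline
\end{tabular}
\caption{Our results. Polynomial factors are omitted.}\label{tab:results}
\end{table}

Theorem~\ref{thm:main} follows the outline of Marx and Razgon~\cite{MR}. Iterative compression supplies a multicut $T$ of size at most $k+1$, whose vertices we call \emph{terminals}. The \emph{shadow} of a solution $X$ is the part of $G-X$ that cannot reach $T$. Once the shadow is removed, every vertex outside $X$ is labelled by the group of terminals it can reach. If each vertex has only two possible labels, the problem becomes a version of \textsc{Almost 2-SAT}. We replace all three expensive steps in this outline.

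\paragraph{Shadow removal.}
A component of the shadow with $w$ neighbors can be sampled at cost $2^{\Oh(w)}$ using important separators. The difficulty with vertex cuts is that many components may share the same neighbors. Chu et al.~\cite{Chu} deal with this by one random coloring of the vertices, which has to distinguish $X$ from $k^2$ other vertices.

We also color vertices, but we do it gradually, in $\Oh(\log k)$ phases. Each phase halves the largest number of undeleted neighbors of a shadow component. Colored vertices are either deleted or turned into new terminals, and a flow argument shows that only $2k$ of them need to be protected from deletion. A phase that deletes $j$ vertices of $X$ then costs $2^{\Oh(j\log(4k/j))}$. These costs multiply to $2^{\Oh(k\log\log k)}$. The result (Theorem~\ref{thm:shadow}) does not refer to requests and applies to vertex cuts in any undirected graph.

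\paragraph{Two labels per vertex.}
We enclose each label class in an important separator and recurse on the vertices enclosed three or more times. The recursion may be deep. However, we show that the flow passed on to the next round is at most three times the flow gained in the current round, so the total number of guesses is linear (Lemma~\ref{lem:lists}). With three labels, the same procedure finds the vertices of $X$ that touch many components. This reduces the number of candidate partitions of $T$ to $2^{\Oh(k)}$ (Lemma~\ref{lem:partition}).

\paragraph{Independence constraints.}
Shadow removal replaces one solution by another and so does not preserve independence. For Theorem~\ref{thm:matroid} we use flow augmentation~\cite{KKPW}, as in~\cite{Banik} and in the algorithms for the weighted problems~\cite{KKPW,KMPSW}. It reduces both problems to a constraint satisfaction problem with at most $k$ variables over ordered domains; a reduction of this kind also appears in~\cite{Hatzel}. We then sum a determinant over all solutions of that problem, in the spirit of determinantal sieving~\cite{EKW}.

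\section{Preliminaries}

\textbf{Notations.} We write $[q]=\{1,\dots,q\}$, let $n$ denote the input size, take logarithms to base~$2$, and assume $k\ge4$ in running time bounds. For a vertex set $C$, the sets $N(C)$ and $N[C]$ are its open and closed neighborhoods. The function $|N(\cdot)|$ is submodular. A set is \emph{connected} if it is non-empty and induces a connected subgraph. To \emph{guess} means to branch over all possibilities.

\paragraph{Closed sets.}
Let $(A,F,R)$ be a partition of $V(G)$ into \emph{anchors}, \emph{free} vertices and \emph{removed} vertices. The \emph{order} of $C\subseteq F$ is $\partial(C)=|N(C)\setminus R|$. A connected set $C\subseteq F$ is \emph{closed} if every connected $C'$ with $C\subsetneq C'\subseteq F$ has larger order. Every connected subset of $F$ lies in a closed set of no larger order.

Add to $G-R$ a vertex $t$ adjacent to all anchors. If $C$ is closed and $v\in C$, then $N(C)\setminus R$ is an important $v$--$t$ separator, and it determines $C$. The standard bound on important separators thus gives the following.

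\begin{proposition}[\cite{Marx06,CLL}]\label{prop:imp}
Each vertex lies in at most $4^w$ closed sets of order at most $w$. All closed sets of order at most $w$ can be listed in time $4^w\cdot n^{\Oh(1)}$.
\end{proposition}

\paragraph{Selections.}
We use cover-free families. Sharper constructions are known~\cite{BG}; we include a short proof of the bound we need.

\begin{lemma}\label{lem:select}
Given a finite set $\Omega$ and integers $1\le a\le b$, one can construct a family of $(2b/a)^{\Oh(a)}\log(|\Omega|+2)$ subsets of $\Omega$ with the following property. For all disjoint $P,Q\subseteq\Omega$ with $|P|\le a$ and $|Q|\le b$, some member contains $P$ and avoids $Q$. The running time is polynomial in $|\Omega|$ and in the size bound.
\end{lemma}
\begin{proof}
There is an explicit family of $b^{\Oh(1)}\log(|\Omega|+2)$ maps $\Omega\to[4b^2]$, one of which is injective on $P\cup Q$~\cite{NSS}. So assume $\Omega=[4b^2]$. Take a universal family of $b^{\Oh(1)}$ hash functions $\Omega\to[2b]$. For one of them, at most half of the elements of $P$ collide with an element of $Q$. Guess this function and the hash values of the remaining elements of $P$, and put the preimage of these values into the output. Repeat with the colliding elements. With $a_i=\lfloor a/2^i\rfloor$, the number of outcomes is at most $\prod_{i:a_i\ge1}b^{\Oh(1)}(2eb/a_i)^{a_i}$. Since $b\le(2b/a_i)^{a_i}$, this is $(2b/a)^{\Oh(a)}$.
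\end{proof}

To \emph{select} a subset of $\Omega$ means to guess a member of this family. We call $P$ the \emph{wanted} and $Q$ the \emph{unwanted} elements, and $a\log(2b/a)$ the \emph{cost} of the selection. For $a=0$ the empty set is selected, at cost $0$.

\paragraph{Two-valued constraints.}
The next statement is the variable-deletion version of \textsc{Almost 2-SAT}.

\begin{proposition}[\cite{CPPW}]\label{prop:2sat}
Consider variables with two-element domains and constraints on pairs of distinct variables. In time $4^k\cdot n^{\Oh(1)}$ one can find at most $k$ variables whose deletion leaves a satisfiable system, if they exist.
\end{proposition}

Indeed, create a vertex for each value of each variable. Join the two values of each variable, and join each forbidden combination. The task is then to find a vertex cover that exceeds the size of a perfect matching by at most $k$, which is the problem solved in~\cite{CPPW}.

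\section{Shadow Removal}\label{sec:shadow}

Let $T\subseteq V(G)$ and $X\subseteq V(G)\setminus T$. The \emph{shadow} of $X$ is the union of the components of $G-X$ that avoid $T$. We call $X$ \emph{closest} if no other set $Y\subseteq V(G)\setminus T$ with $|Y|\le|X|$ meets every $X$--$T$ path.

\begin{theorem}\label{thm:shadow}
Given an undirected graph $G$, a set $T$ and an integer $k$, one can compute in time $2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}$ a family of subsets of $V(G)\setminus T$ with the following property. For every closest set $X$ of size at most $k$, some member contains the shadow of $X$ and is disjoint from $X$.
\end{theorem}

Throughout the section we fix such a set $X$ and let $S$ be its shadow. Thus $N(S)\subseteq X$. The algorithm makes a sequence of selections. For each of them we specify wanted and unwanted elements in terms of $X$, and we follow a branch in which the selection respects them.

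\subsection{Good states}

Replace every vertex of $T$ by $k+1$ copies with the same neighbors outside $T$. This does not change~$S$. A \emph{state} is a partition $(A,F,R)$ of the vertex set. Initially $A$ consists of these copies and $R=\emptyset$. Write $X_F=X\cap F$. A \emph{pocket} is a component of $G[S\cap F]$.

\begin{definition}[Good state]
A state is \emph{good} if $A\cap(X\cup S)=\emptyset$ and $G-R$ contains an \emph{$x$-fan} for every $x\in X_F$. An $x$-fan is a family of paths ending in $A$, two starting at $x$ and one starting at each other vertex of $X_F$, that are vertex-disjoint except that two of them share $x$.
\end{definition}

The initial state is good. To see this, give $x$ capacity $2$ and all other non-terminals capacity $1$. As $X$ is closest, every set of non-terminals meeting all $X$--$T$ paths has capacity at least $|X|+1$. By Menger's theorem there are $|X|+1$ paths from $X$ to $T$ that respect the capacities. We can let them end at distinct copies of terminals.

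In a good state, a path of a fan meets $X$ only in its first vertex and ends outside $S$. Hence it avoids $S$.

\begin{claim}\label{cl:good}
In a good state, (a) every $C\subseteq F$ satisfies $|C\cap X|\le\partial(C)$, and (b) every pocket $K$ is closed and satisfies $N(K)\setminus R\subseteq X_F$.
\end{claim}
\begin{proof}
Every path of a fan that starts in $N[C]$ meets $N(C)\setminus R$. This gives (a). A neighbor of $K$ lies in $X$ or in $S\setminus F$, and hence in $X_F\cup R$. Now let $C\subseteq F$ be a connected proper superset of $K$. It contains some $x\in N(K)\cap X_F$. In an $x$-fan, $\partial(K)+1$ paths start in $N(K)\setminus R\subseteq N[C]$. They meet $N(C)\setminus R$ in distinct vertices, because $x\in C$. So $\partial(C)>\partial(K)$.
\end{proof}

The state changes only through the following operation. To \emph{resolve} a set $U\subseteq F$, select a subset of $U$, move it to $R$, and move the rest of $U$ to $A$. The wanted vertices are always those of $U\cap(X\cup S)$. The unwanted vertices are given by the next claim.

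\begin{claim}\label{cl:resolve}
For every good state and every $U\subseteq F$, there is a set $Q\subseteq U\setminus(X\cup S)$ of size at most $2k$ such that resolving $U$ gives a good state whenever the selected subset contains $U\cap(X\cup S)$ and avoids $Q$.
\end{claim}
\begin{proof}
The new anchors avoid $X\cup S$, so only the fans need attention. Let $X'=X_F\setminus U$ and $A^*=(A\cup U)\setminus(X\cup S)$. We consider paths from $X'$ to $A^*$ with internal vertices in $F\setminus U$.

For $x\in X'$, take an $x$-fan, discard the paths starting in $U$, and cut each other path at its first vertex in $A\cup U$. This gives an $x$-fan from $X'$ to $A^*$. In particular, there are $|X'|$ disjoint paths from $X'$ to $A^*$. Fix one such family $\cP$. For each $x\in X'$, one augmenting path turns $\cP$ into an $x$-fan. Augmentation keeps all the old endpoints in $A^*$ and adds one. Hence all these fans together have at most $2|X'|$ endpoints. Let $Q$ consist of those that lie in $U$.
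\end{proof}

\subsection{Halving the order of the pockets}

The algorithm has one phase for each $w=2^{\lceil\log k\rceil},\dots,4,2,1$. At the start of phase $w$, the state is good and every pocket has order at most $w$. This holds in the first phase by Claim~\ref{cl:good}. The goal of the phase is to lower the bound to $w/2$.

\paragraph{Step 1: Enclosing the large pockets.}
A \emph{cell} is an inclusion-wise maximal connected subset of $F$ of order at most $w$. Cells are closed, so they can be listed by Proposition~\ref{prop:imp}. The algorithm does the following.
\begin{enumerate}
\item[(1a)] Select a family of cells. Let $U_0$ be the union of $N(C)\cap F$ over the selected cells $C$.
\item[(1b)] Select a set $E\subseteq U_0$.
\item[(1c)] Resolve $U=U_0\setminus E$.
\end{enumerate}

To specify the selections, we define sets $K_i$, $Y_i$ and $C_i$ greedily, in the state at the start of the phase. Put $M_i=N[C_1]\cup\dots\cup N[C_i]$, with $M_0=\emptyset$. Suppose that some component of $G[(S\cap F)\setminus M_{i-1}]$ has more than $w/2$ neighbors in $X_F\setminus M_{i-1}$. Let $K_i$ be such a component, let $Y_i$ be the set of these neighbors, and let $C_i$ be a cell containing the pocket that contains $K_i$. Let $m$ be the number of iterations before no such component exists. The sets $Y_i\subseteq M_i\setminus M_{i-1}$ are disjoint, so $mw\le2k$. Write $C_i'=C_i\setminus M_{i-1}$ and note that $K_i\subseteq C'_i$.

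In (1a), the cells $C_1,\dots,C_m$ are wanted, and all other cells meeting $X$ are unwanted. There are at most $k4^w$ of the latter. Any further selected cell $C$ avoids $X$. If $C$ also avoids $S$, then it has no neighbor in $S$. Otherwise $C$ lies in a pocket, and by maximality it equals that pocket; so its free neighbors are in $X$. Consequently
\begin{equation}\label{eq:shadowU}
U_0\cap S\subseteq\bigcup_{i\le m}N(C_i)\qquad\text{and}\qquad|U_0\cap S|\le mw.
\end{equation}
In (1b), the vertices of $U_0\cap\bigcup_iK_i$ are wanted, and the other free vertices of $\bigcup_iN(C_i)$ are unwanted. Both sets have size at most $mw$.

Call a component of $G[F]$ \emph{small} if it contains at most $w$ vertices of $X$.

\begin{claim}\label{cl:step1}
After Step~1, each $K_i$ is contained in a pocket that lies in a small component. Every pocket has order at most $w$, and every pocket of order greater than $w/2$ lies in a small component.
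\end{claim}
\begin{proof}
In this proof $F$ denotes the set of free vertices before the step. For $v\in M_m\cap F$, let $j$ be the least index with $v\in N[C_j]$. If $v\in C_j$, then $v\in C'_j$. Otherwise $v\in N(C_j)$. In that case $v$ lies in no $K_i$, since the vertices of $K_i$ have least index $i$ and lie in $C_i$. Thus $v\in U$.

Now let $v\in N(C'_i)\cap F$. Its least index $j$ is at most $i$. If $j=i$, then $v\notin C_j$ because $v\notin C_i'$. If $j<i$, then $v\notin C_j$ because $v$ has a neighbor outside $M_{i-1}$. Hence $v\in U$. So $C'_i\setminus U$ is a union of components of $G[F\setminus U]$, and these are small by Claim~\ref{cl:good}(a). The first assertion follows, since $K_i$ avoids $U$.

Every new pocket is a subset of an old one, so its order is at most $w$ by Claim~\ref{cl:good}(b). By the first paragraph, the sets $C'_i\setminus U$ cover $M_m\cap(F\setminus U)$. Therefore a new pocket outside these sets avoids $M_m$, and so do its neighbors in $F\setminus U$. Since the greedy process stopped, such a pocket has order at most $w/2$.
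\end{proof}

\paragraph{Step 2: Removing their neighbors.}
The algorithm repeats the following three times.
\begin{enumerate}
\item[(2a)] Select a family of closed sets of order at most $w$.
\item[(2b)] Select a family of pairs $(B,h)$, where $B$ is a component of $G[F]$ and $h\in[w]$.
\item[(2c)] Accept a selected closed set $C$ if $(B,\partial(C))$ was selected for the component $B$ containing $C$. Resolve the union $U$ of $N(C)\cap F$ over the accepted sets $C$.
\end{enumerate}

Call a component of $G[F]$ \emph{active} if it is small and contains a pocket of order greater than $w/4$. For each active $B$, choose a pocket $K_B\subseteq B$ of maximum order. In (2a), the sets $K_B$ are wanted, and the closed sets meeting $X$ are unwanted. In (2b), the pairs $(B,\partial(K_B))$ are wanted, and all other pairs whose component meets $X$ are unwanted. Each of these selections has at most $k4^w$ unwanted elements.

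\begin{claim}\label{cl:step2}
In (2c), the set $U$ avoids $S$. It contains more than $w/4$ vertices of $X$ from every active component.
\end{claim}
\begin{proof}
The second assertion holds because $K_B$ is accepted. For the first, let $C$ be an accepted set in a component $B$. It avoids $X$. If it also avoids $S$, then it has no neighbor in $S$. Otherwise $C$ lies in a pocket $K\subseteq B$. If $B$ meets $X$, then $B$ is active and $\partial(C)=\partial(K_B)\ge\partial(K)$. If $B$ avoids $X$, then $\partial(K)=0$. In both cases $C=K$, since $C$ is closed. So all free neighbors of $C$ lie in $X$.
\end{proof}

Let $k_w$ be the number of vertices of $X$ that are moved to $R$ during phase $w$.

\begin{lemma}\label{lem:phase}
After phase $w$, the state is good and every pocket has order at most $w/2$. The phase moves at most $4k_w$ vertices of $S$ to $R$. Its selections have total cost $\Oh(k_w\log(4k/k_w))$, which we read as $0$ if $k_w=0$.
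\end{lemma}
\begin{proof}
The state stays good by Claim~\ref{cl:resolve}. By Claim~\ref{cl:step2}, Step~2 does not change the pockets, and it can only lower their orders. Consider a pocket that lies in a small component $B$ after Step~1, and suppose that its order exceeds $w/4$ at the end of the phase. Then its component was active in all three repetitions. So more than $3w/4$ vertices of $X\cap B$ were removed and more than $w/4$ remain, a contradiction. Hence all such pockets end with order at most $w/4$. By Claim~\ref{cl:step1}, all pockets end with order at most $w/2$.

The same argument shows that at most $w/4$ vertices of each $Y_i$ remain free. Hence $k_w\ge mw/4$. By~\eqref{eq:shadowU}, at most $4k_w$ vertices of $S$ are removed.

In (1b), (1c) and (2c) there are at most $mw+k_w\le5k_w$ wanted elements, and we may take $b=5k$. In (1a), (2a) and (2b) the number $a$ of wanted elements is at most $4k_w/w$, and we may take $b=4k\cdot4^w$. The cost of such a selection is $2aw+a\log(8k/a)$. In both cases the cost is $\Oh(k_w\log(4k/k_w))$.
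\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Run all the phases. Then select a set $E\subseteq R$, with $R\cap S$ wanted and $R\cap X$ unwanted. As $|R\cap S|\le4k$, this selection has cost $\Oh(k)$. Output $E$ together with all free vertices that have no path to $A$ in $G-R$.

\emph{Correctness.} After phase $1$, every pocket has order $0$, so it is a component of $G-R$ without anchors. Every vertex of $X_F$ has a path to $A$ in $G-R$, because the state is good. Hence the output contains $S$ and avoids $X$.

\emph{Time analysis.} There are $\ell=\lceil\log k\rceil+1$ phases, and $\sum_wk_w\le k$. By concavity,
\[
\sum_wk_w\log(4k/k_w)\le k\log(4\ell).
\]
So the total cost of the branch we followed is at most $ck\log\log k$ for an absolute constant $c$. The algorithm guesses the parameter $a\le5k$ of each selection, and abandons a branch when its total cost exceeds this bound. A branch makes $\Oh(\log k)$ selections, each from a set of size $2^{\Oh(k)}n$. By Lemma~\ref{lem:select}, the number of branches is at most
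\[
k^{\Oh(\log k)}\cdot2^{\Oh(k\log\log k)}\cdot(k+\log n)^{\Oh(\log k)}\le2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}.
\]
Here we used $\log k\cdot\log\log n\le(\log k)^2+(\log\log n)^2$. The time spent on one branch obeys a bound of the same form.
\end{proof}

\section{Reducing to Two Labels per Vertex}\label{sec:labels}

Let $T_1,\dots,T_q\subseteq V(G)$. A \emph{labelling} is a tuple $(L_1,\dots,L_q)$ of pairwise disjoint and pairwise non-adjacent vertex sets such that $T_i\subseteq L_i$ and every component of $G[L_i]$ meets $T_i$. Its \emph{perimeter} is $\sum_i|N(L_i)|$. A \emph{hub} is a vertex that lies in at least three of the sets $N(L_i)$.

\begin{lemma}\label{lem:lists}
Given $G$, $T_1,\dots,T_q$ and an integer $d$, there is an algorithm with $2^{\Oh(d)}$ branches, each taking polynomial time. A branch outputs a set $Y$ of at most $4d$ vertices and, for every vertex, a list of at most two elements of $[q]$. For every labelling of perimeter at most $d$, there is a branch in which $Y$ contains all hubs and, for every $i$, each vertex of $L_i$ has $i$ in its list.
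\end{lemma}

\subsection{The procedure}

We fix a labelling and follow the branch whose guesses agree with it. The procedure works in rounds. A round receives an induced subgraph $H$ of $G$ and sets $A_i,B_i\subseteq V(H)$ for $i\in[q]$. Within a round, neighborhoods are taken in $H$, and $L_i$ stands for $L_i\cap V(H)$. We maintain that
\begin{equation}\label{eq:inv}
A_i\subseteq L_i,\qquad B_i\cap L_i=\emptyset,\qquad\text{and every component of $H[L_i]$ meets $A_i$.}
\end{equation}
Initially $H=G$, $A_i=T_i$ and $B_i=Y=\emptyset$. A round begins by adding $N[A_j]$ to $B_i$ for all $j\ne i$. Let $\lambda_i$ be the minimum of $|N(S)|$ over all $S$ with $A_i\subseteq S\subseteq V(H)\setminus B_i$.

\paragraph{Step 1: Enclosing each class.}
This step is the usual branching for important separators~\cite{CLL}, done separately for each $i$. Start with $A_i^+=A_i$ and $B_i^+=B_i$. Let $S$ be the largest set that minimizes $|N(S)|$ subject to $A_i^+\subseteq S\subseteq V(H)\setminus B_i^+$. It is unique by submodularity, and a maximum flow computation finds it. While there is a vertex $v\in N(S)\setminus B_i^+$, guess whether $v\in L_i$. Add $v$ to $A_i^+$ if so and to $B_i^+$ if not, and recompute $S$.

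At the end, let $S_i$ be the union of the components of $H[S]$ that meet $A_i^+$. Put $Y_i=N(S_i)$ and $y_i=|Y_i|$. Since $S$ is a minimizer, $Y_i=N(S)\subseteq B_i^+$ and $y_i\le|N(L_i)|$. By~\eqref{eq:inv}, we have $L_i\subseteq S_i$.

Adding a vertex to $A_i^+$ increases the minimum, and by submodularity the new set $S$ contains the old one. Adding a vertex to $B_i^+$ does not change $S$, and that vertex stays in $N(S)$ from then on. So the step makes at most $2y_i$ guesses for label $i$.

\paragraph{Step 2: Recursing on the triple overlap.}
Let $\Lambda(v)=\{i:v\in S_i\}$ and $I=\{v:|\Lambda(v)|\ge3\}$. Each vertex of $H$ outside $I$ that has no list yet receives the list $\Lambda(v)$. Add all sets $Y_i$ to $Y$. If $I=\emptyset$, stop.

Otherwise, for each $v\in N(I)$ and each $i$ with $v\in N[S_i]$, guess whether $v\in L_i$, $v\in N(L_i)$, or $v\notin N[L_i]$. This determines $L_i\cap N(I)$. The next round receives the following.
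\begin{itemize}
\item The graph $H'$ induced by $I\cup\bigcup_i(L_i\cap N(I))$.
\item The sets $A_i'=(A_i^+\cap I)\cup(L_i\cap N(I))$.
\item The sets $B_i'$. To obtain $B_i'$, add to $B_i^+$ the set $N[v]$ for every $v$ that was guessed to lie outside $N[L_i]$, and intersect with $V(H')$.
\end{itemize}
Condition~\eqref{eq:inv} is preserved, because a path inside $L_i$ from $I$ to $A_i$ either stays in $I$ or reaches $L_i\cap N(I)$.

A vertex of $N(I)$ lies in at least three of the sets $N[S_i]$ and in at most two of the sets $S_i$. So at least a third of the indices with $v\in N[S_i]$ satisfy $v\in Y_i$. Hence the step makes at most $3\sum_iy_i$ guesses.

\subsection{Bounding the number of guesses}

For a fixed round, write $\delta=\sum_i|N(L_i)|$, $\lambda=\sum_i\lambda_i$ and $y=\sum_iy_i$. Thus $\lambda\le y\le\delta$. Let $\delta'$ and $\lambda'$ be the values in the next round, or $0$ if there is none.

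\begin{claim}\label{cl:round}
There is an integer $m\ge0$ such that
\[
\delta'\le\delta-y+m,\qquad\lambda'\ge m,\qquad m\le3(y-\lambda).
\]
Moreover, if $y=\lambda$, then $I=\emptyset$.
\end{claim}
\begin{proof}
For each $i$ we construct a family $\cP_i$ of $y_i$ paths. Each path starts in $A_i^+$ and stays in $S_i$ until it ends in $Y_i$, and every vertex is \emph{entered} by at most one path of $\cP_i$. By Menger's theorem, there are $\lambda_i$ paths from $A_i$ to $B_i$ that are disjoint apart from their first vertices. Cut them at their first vertex in $Y_i$. Then augment, allowing any number of paths to start at each vertex of $A_i^+$. We reach $y_i$ paths, because every $S$ with $A_i^+\subseteq S\subseteq S_i$ has $|N(S)|\ge y_i$. Augmentation never lowers the number of paths starting at a given vertex. So at least $\lambda_i$ paths of $\cP_i$ start in $A_i$.

Call a path of $\cP_i$ \emph{spent} if it contains a vertex of $N(L_i)\setminus I$. Let $m$ be the total number of paths that are not spent.

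\emph{First inequality.} A vertex of $N(L_i)\setminus I$ lies in no $L_j$, so it is absent from $H'$. Distinct spent paths of $\cP_i$ contain distinct such vertices. Hence $\delta'\le\delta-(y-m)$.

\emph{Second inequality.} Take an unspent path of $\cP_i$, and let $a$ be its last vertex in $A_i^+\cup(L_i\setminus I)$. This is not the end of the path, which lies in $B_i^+$. Let $Q$ be the maximal run of vertices of $I$ that directly follows $a$. There are two cases.
\begin{itemize}
\item The path ends with $Q$. Then $Q$ is non-empty and ends in $B_i^+$. We call its last vertex the \emph{exit} of the path.
\item A vertex $v\notin I$ follows $Q$, and we call $v$ the \emph{exit}. We have $v\notin L_i$ by the choice of $a$, and $v\notin N(L_i)$ because the path is unspent. So $v$ is not adjacent to $a$. Hence $Q$ is non-empty, $v\in N(I)\cap N[S_i]$, and $Q$ ends in $B_i'$.
\end{itemize}
In both cases, $a$ followed by $Q$ is a path from $A_i'$ to $B_i'$ in $H'$. For fixed $i$, the runs $Q$ are disjoint. Hence $\lambda'\ge m$.

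\emph{Third inequality.} Let $P_i=S_i\setminus\bigcup_{j\ne i}N[S_j]$. Then $A_i\subseteq P_i$, since $N[A_i]\subseteq B_j$ for $j\neq i$. For each vertex $v$, define three numbers:
\begin{itemize}
\item $o(v)$ is the number of indices $i$ with $v\in Y_i$;
\item $p(v)$ is the number of paths, over all $i$, that belong to $\cP_i$, start in $A_i$, and have $v$ as their first vertex outside $P_i$;
\item $e(v)$ is the number of unspent paths with exit $v$.
\end{itemize}
Thus $\sum_vo(v)=y$, $\sum_vp(v)\ge\lambda$ and $\sum_ve(v)=m$.

Suppose that a path of $\cP_i$ counts towards $p(v)$. Then $v$ has a neighbor in $P_i$, so $\Lambda(v)\subseteq\{i\}$. If $\Lambda(v)=\emptyset$, then $v\in Y_i$. If $\Lambda(v)=\{i\}$, then $p(v)=1$, and $v\in Y_j$ for some $j\neq i$ because $v\notin P_i$. Therefore $p(v)\le o(v)$ for every $v$.

We now show that $e(v)\le3(o(v)-p(v))$. Every exit lies in $N[I]$, so assume $v\in N[I]$. Then $o(v)+|\Lambda(v)|\ge3$, and clearly $e(v)\le o(v)+|\Lambda(v)|$.
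\begin{itemize}
\item If $v\in I$, then $p(v)=0$. Paths with exit $v$ end there, so $e(v)\le o(v)$.
\item If $|\Lambda(v)|=2$, then $p(v)=0$ and $o(v)\ge1$. So $e(v)\le o(v)+2\le3o(v)$.
\item If $|\Lambda(v)|=1$, then $p(v)\le1$ and $o(v)\ge2$. So $e(v)\le o(v)+1\le3(o(v)-1)$.
\item If $\Lambda(v)=\emptyset$, then at most $o(v)$ paths enter $v$. Those counted by $e(v)$ come from $I$, and those counted by $p(v)$ do not. So $e(v)\le o(v)-p(v)$.
\end{itemize}
Summing over $v$ gives $m\le3(y-\lambda)$.

Finally, suppose that $y=\lambda$. Then $A_i^+=A_i\subseteq P_i$ for all $i$, and $o(v)=p(v)$ for all $v$. The second and third cases above then cannot occur, so $N(I)$ avoids every $S_i$. But any vertex of $I$ is joined inside some $S_i$ to $A_i$, which is disjoint from $I$. Hence $I=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
\emph{Time analysis.} We use superscripts for the rounds. For every round $r$, Claim~\ref{cl:round} gives
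\[
\sum_{j\le r}\bigl(y^{(j)}-\lambda^{(j)}\bigr)\le y^{(r)}+\sum_{j<r}\bigl(y^{(j)}-m^{(j)}\bigr)\le y^{(r)}+\delta^{(1)}-\delta^{(r)}\le d.
\]
Every round except the last has $y>\lambda$, so there are at most $d+1$ rounds. Moreover,
\[
\sum_jy^{(j)}=\sum_j\bigl(y^{(j)}-m^{(j)}\bigr)+\sum_jm^{(j)}\le d+3d.
\]
So $|Y|\le4d$, and the branch makes at most $20d$ guesses with at most three outcomes each. We abandon any branch that exceeds these bounds or makes inconsistent guesses.

\emph{Correctness.} The lists are correct because $L_i\cap V(H)\subseteq S_i$ in every round. Let $v$ be a hub, and consider the first round in which $v\notin I$. In this round, $H$ still contains $v$ and all its neighbors in the sets $L_i$. So $v$ lies in at least three of the sets $N[S_i]$ and in at most two of the sets $S_i$. Hence $v\in Y$.
\end{proof}

\subsection{Guessing the partition of the terminals}

\begin{lemma}\label{lem:partition}
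Given $G$, $k$ and a set $T$ of at most $k+1$ vertices, one can list in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ a family of $2^{\Oh(k)}$ tuples $(X_0,T_1,\dots,T_q)$ with the following property. Let $X\subseteq V(G)\setminus T$ have size at most $k$, and let $L_1,\dots,L_q$ be the components of $G-X$ that meet $T$, suitably numbered. Then some tuple satisfies $X_0\subseteq X$, $T_i=T\cap L_i$ for all $i$, and $\sum_i|N(L_i)\setminus X_0|\le3k$.
\end{lemma}
\begin{proof}
Color the components $L_i$ independently and uniformly with three colors. Let $X_0$ consist of the vertices of $X$ that are adjacent to all three colors. A vertex adjacent to exactly $j$ of the components lies outside $X_0$ with probability at most $3(2/3)^j$. Since $3j(2/3)^j\le3$ for every integer $j\geq0$, some coloring satisfies $\sum_i|N(L_i)\setminus X_0|\le3k$. Fix such a coloring.

The three color classes form a labelling of perimeter at most $3k$, and $X_0$ is its set of hubs. Guess the color of each vertex of $T$, apply Lemma~\ref{lem:lists}, and guess $X_0$ as a subset of $Y$.

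Next, attach a pendant vertex to each vertex of $T$. Let $A$ be the set of these pendant vertices, let $R=X_0$, and let all other vertices be free. Then $L_i$ is a connected set of order $s_i=|N_G(L_i)\setminus X_0|+|T\cap L_i|\geq 1$, and $\sum_is_i\le4k+1$. We find the parts one at a time. Take the first vertex of $T$ that is in no part so far, and let $L_i$ be its component. Guess $s_i$, and guess a closed set of order at most $s_i$ that contains $L_i$. By Proposition~\ref{prop:imp} there are at most $4^{s_i}$ choices. This set contains at most $s_i$ vertices of $T$, and we guess $T_i$ among them. In total there are at most $2^{4k+1}\cdot8^{4k+1}$ outcomes.
\end{proof}

\section{Vertex Multicut}\label{sec:multicut}

We now prove Theorem~\ref{thm:main}. The reductions in this section are adapted from~\cite{MR}.

\paragraph{Step 1: Compression.}
Add the vertices of $G$ one at a time, together with the requests between vertices already present. It then suffices to find a solution when a multicut $W$ of size at most $k+1$ is given. Guess which vertices of $W$ belong to the solution, delete them with their requests, and decrease $k$ accordingly. The remainder $T$ of $W$ is a multicut, and we may assume $|T|=k+1$, as otherwise $T$ is itself a solution. Suppose that there is a solution disjoint from $T$.

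\begin{claim}\label{cl:closest}
Some solution $X$ disjoint from $T$ is closest.
\end{claim}
\begin{proof}
For $Y\subseteq V(G)\setminus T$, let $L(Y)$ be the set of vertices reachable from $T$ in $G-Y$. Among the multicuts disjoint from $T$, choose $X$ of minimum size, and subject to this with $|L(X)|$ minimum. A path joining the ends of a request meets both $X$ and $T$. So every set that meets all $X$--$T$ paths is a multicut.

Let $Y\subseteq V(G)\setminus T$ be such a set with $|Y|\le|X|$. Then $L(Y)$ avoids $X$. Hence $L(Y)\subseteq L(X)$, and $N(L(Y))\subseteq Y$ also meets all $X$--$T$ paths. The choice of $X$ gives $Y=N(L(Y))$ and $L(Y)=L(X)$. The same argument applies to $X$ itself, so $Y=N(L(X))=X$.
\end{proof}

\paragraph{Step 2: Guessing.}
Let $X$ be as in Claim~\ref{cl:closest}, and let $L_1,\dots,L_q$ be the components of $G-X$ that meet $T$. By Theorem~\ref{thm:shadow}, guess a set $D\subseteq V(G)\setminus T$ that contains the shadow of $X$ and avoids $X$. By Lemma~\ref{lem:partition}, guess $X_0$ and $T_1,\dots,T_q$, and discard the branch if $X_0$ meets $D$. In $G-X_0$, the sets $L_i$ form a labelling of perimeter at most $3k$. Apply Lemma~\ref{lem:lists} to obtain lists for this labelling. Pad the lists with dummy labels so that each has size two.

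\paragraph{Step 3: The constraint system.}
Create a variable for each vertex outside $D\cup X_0$, with the list of the vertex as its domain. Put $\varphi(v)=\{v\}$ if $v\notin D$, and $\varphi(v)=N(K)$ if $v$ lies in a component $K$ of $G[D]$. Impose two kinds of constraints on variables $u$ and $v$.
\begin{itemize}
\item If $u$ and $v$ are adjacent, or both have a neighbor in the same component of $G[D]$, then their labels must be equal.
\item If $u\in\varphi(a)$ and $v\in\varphi(b)$ for a request $(a,b)$, then their labels must differ. When $u=v$, this variable must be deleted, and we delete it at once.
\end{itemize}
Use Proposition~\ref{prop:2sat} to look for a set $X_1$ of at most $k-|X_0|$ variables, including the forced ones, whose deletion leaves a satisfiable system. If one exists, return $X_0\cup X_1$.

\paragraph{Correctness.}
In the branch that agrees with $X$, the set $X_1=X\setminus X_0$ works. Indeed, each remaining variable lies outside the shadow, hence in some $L_i$, and we give it label $i$. The equality constraints hold because $D$ avoids $X$. If remaining variables $u\in\varphi(a)$ and $v\in\varphi(b)$ had the same label, then $a$ and $b$ would be connected in $G-X$.

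Conversely, suppose that some branch returns $X_0\cup X_1$ and that a path in $G-(X_0\cup X_1)$ joins the ends of a request $(a,b)$. This path meets $T$, so it has vertices outside $D$. By the equality constraints, these all have the same label. But the first of them is in $\varphi(a)$ and the last is in $\varphi(b)$, a contradiction. So every returned set is a multicut.

\paragraph{Time analysis.}
Guessing $D$ contributes a factor $2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}$. Every other step contributes $2^{\Oh(k)}\cdot n^{\Oh(1)}$. This proves Theorem~\ref{thm:main}.\qed

\section{Independence Constraints}\label{sec:matroid}

In this section we prove Theorem~\ref{thm:matroid}.

\subsection{Ordered constraints}

Consider variables $x_1,\dots,x_p$ with linearly ordered domains of size at most $n$. A \emph{threshold clause} is a disjunction of at most two conditions of the form $x_i\le c$ or $x_i\ge c$. The proof of the next lemma uses a variable elimination argument like the one Chan~\cite{Chan} used for integrating step functions.

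\begin{lemma}\label{lem:sum}
Suppose that the domains are disjoint sets of elements of a matroid represented over a finite field or over $\mathbb{Q}$. Given a set of threshold clauses, one can decide in randomized time $p^{\Oh(p)}\cdot n^{\Oh(1)}$ whether some satisfying assignment forms an independent set. There are no false positives, and false negatives have probability at most $1/2$.
\end{lemma}
\begin{proof}
We first show how to compute $\sum_x\prod_if_i(x_i)$, where $x$ ranges over the satisfying assignments and the $f_i$ are arbitrary functions into a field. Identify each domain with an initial segment of the positive integers. Clauses on a single variable $x_i$ can be absorbed into $f_i$, and the case $p=1$ is immediate.

Let $p\ge2$ and $j<p$. The clauses of the form $(x_j\le c)\vee(x_p\ge c')$ together say that $x_p\ge g(x_j)$ for a monotone function $g$. The other three forms are similar. So $x_p$ has $2(p-1)$ lower bounds and $2(p-1)$ upper bounds, each a monotone function of one variable.

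Split the sum according to the first largest lower bound $g(x_j)$ and the first smallest upper bound $h(x_{j'})$, and require $g(x_j)\le h(x_{j'})$. Each part is described by comparisons between monotone integer functions of single variables. A comparison $g_1(x)\le g_2(x')$ is the conjunction, over all $c$, of $(g_1(x)<c)\vee(g_2(x')\ge c)$. By monotonicity these are threshold clauses. Strict comparisons are handled in the same way. Within a part, the sum over $x_p$ equals $\Phi(h(x_{j'}))-\Phi(g(x_j)-1)$, where $\Phi$ is the prefix sum of $f_p$. Each of the two terms can be absorbed into $f_{j'}$ or $f_j$. We obtain at most $8p^2$ sums with $p-1$ variables, so the total time is $p^{\Oh(p)}\cdot n^{\Oh(1)}$.

Now let $\mu_v\in\mathbb{F}^r$ be the column of the element $v$. Take a $p\times r$ matrix $\Gamma$ of indeterminates and an indeterminate $z_v$ for each $v$. Consider the polynomial
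\[
\sum_x\det\bigl(\Gamma\mu_{x_1},\dots,\Gamma\mu_{x_p}\bigr)\prod_iz_{x_i}.
\]
Distinct assignments give distinct monomials in $z$. So the polynomial is non-zero exactly when some satisfying assignment is independent. Its degree is at most $2p$. Evaluate it at a random point with coordinates from a set of $4p$ field elements, extending the field if necessary, and apply the Schwartz--Zippel lemma. Expanding the determinant reduces the evaluation to $p!$ sums of the kind computed above.
\end{proof}

\subsection{From cuts to ordered constraints}

\paragraph{Flow augmentation.}
Let $H$ be a digraph with vertices $s,t$ whose arcs have capacity $1$ or $\infty$. A \emph{cut} is a set of unit arcs that meets every $s$--$t$ path. A cut $Z$ is a \emph{star cut} if, in $H-Z$, the vertex $s$ reaches the tail of every arc of $Z$ and the head of none. Every minimal cut is a star cut.

\begin{proposition}[{\cite[Section~3]{KKPW}}]\label{prop:flow}
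Given $H,s,t$ and $\kappa$, one can list in time $2^{\Oh(\kappa^4\log\kappa)}\cdot n^{\Oh(1)}$ a family of pairs $(H^+,\cP)$. Here $H^+$ is obtained from $H$ by adding arcs of infinite capacity, and $\cP$ is a set of $s$--$t$ paths of $H^+$ that share no unit arcs. For every star cut $Z$ of size at most $\kappa$, some pair satisfies the following. The vertex $s$ reaches the same vertices in $H-Z$ and $H^+-Z$, every path of $\cP$ contains exactly one arc of $Z$, and these arcs form a cut in $H^+$.
\end{proposition}

Suppose now that the unit arcs of $H$ are $e_v^\alpha$, where $v$ ranges over a set $V$ of matroid elements and $\alpha$ over at most $\kappa$ indices. For $Y\subseteq V$, let $E(Y)$ be the set of all arcs $e_v^\alpha$ with $v\in Y$. We call $Y$ \emph{feasible} if $E(Y)$ is a cut.

\begin{definition}[Tame set]
Let $X\subseteq V$, and let $Z\subseteq E(X)$ be a star cut. An arc is \emph{early} if $s$ reaches its tail in $H-Z$, and \emph{late} otherwise. Two indices $\alpha,\beta$ are \emph{tied} if one of the four early/late patterns of $(e_v^\alpha,e_v^\beta)$ occurs for no $v\in V\setminus X$.

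The set $X$ is \emph{tame} if there is such a $Z$ of size at most $\kappa$ with the following property: for every cut $Z'\subseteq Z$ and every $x\in X$, the set $\{\alpha:e_x^\alpha\in Z'\}$ is non-empty and induces a connected subgraph of the graph of ties.
\end{definition}

\begin{lemma}\label{lem:tame}
There is a randomized algorithm running in time $2^{\Oh(\kappa^4\log\kappa)}\cdot n^{\Oh(1)}$ that accepts only if there is a feasible independent set of size at most $k$. It accepts with probability at least $1/2$ if there is a tame independent set of size at most $k$.
\end{lemma}
\begin{proof}
Accept if the empty set is feasible. Otherwise, let $X$ be a tame independent set of size at most $k$, with star cut $Z$. Guess $p=|X|\le\min(k,\kappa)$ and a pair $(H^+,\cP)$ as in Proposition~\ref{prop:flow}. Using a perfect hash family~\cite{NSS}, guess a coloring $V\to[p]$ that is injective on $X$. Let $x_h$ be the element of $X$ with color $h$.

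For each path of $\cP$, guess its \emph{type} $(h,\alpha)$, meaning that its arc in $Z$ is $e_{x_h}^\alpha$. The arcs before this one on the path are early. The arcs after it are late, since otherwise $s$ would reach $t$ in $H^+-Z$. Let $V_h$ consist of the elements $v$ of color $h$ such that every path of type $(h,\alpha)$ contains $e_v^\alpha$, for all $\alpha$.

Next we filter the sets $V_h$, as in the treatment of bundled cuts in~\cite{KKPW}. For any two paths of types $(h,\alpha)$ and $(h,\beta)$, guess whether $\alpha$ and $\beta$ are tied. If they are, guess the missing pattern, reading ``early'' as ``before'' and ``late'' as ``after''. Discard $v\in V_h$ if there is another $u\in V_h$ whose arcs on the two paths lie in this pattern relative to those of $v$. The element $x_h$ survives, because all other elements of $V_h$ are outside $X$.

After this filtering, two tied paths order $V_h$ in opposite ways if the missing pattern is (early, early) or (late, late), and in the same way otherwise. By tameness, there is at least one path of color $h$, and all paths of color $h$ order $V_h$ in the same way up to reversal. We fix one of these two orders, and we abandon any branch in which this fails.

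A tuple $(v_1,\dots,v_p)\in V_1\times\dots\times V_p$ \emph{picks} the arc $e_{v_h}^\alpha$ on each path of type $(h,\alpha)$. Call an arc a \emph{candidate} if some tuple picks it. We claim that the picked arcs fail to form a cut in $H^+$ exactly when there is a path without candidates that
\begin{itemize}
\item starts at $s$, or at the head of a candidate that precedes the picked arc on its path of $\cP$; and
\item ends at $t$, or at the tail of a candidate that follows the picked arc on its path of $\cP$.
\end{itemize}
Indeed, such a path extends along $\cP$ to an $s$--$t$ walk that avoids the picked arcs. Conversely, take an $s$--$t$ path that avoids the picked arcs. Follow it until it reaches $t$ or the first candidate of the second kind, and keep the part after the last candidate used before that point.

Forbidding one such connection is a threshold clause. The tuple $(x_1,\dots,x_p)$ satisfies all these clauses, and every satisfying tuple is a feasible set. So Lemma~\ref{lem:sum} completes the algorithm. The guesses made after flow augmentation have $2^{\Oh(\kappa^2)}\log n$ outcomes.
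\end{proof}

\subsection{The two problems}

Subsets of independent sets are independent, so we look for an inclusion-wise minimal solution $X$. Whenever we guess a subset of $X$, we check that it is independent, delete it from the graph, contract it in the matroid, and decrease the budget. The rest of $X$ is a minimal solution of the new instance. The \emph{split graph} of a graph has a unit arc $v^-\to v^+$ for each vertex $v$, and an infinite arc $u^+\to v^-$ for each arc $u\to v$. An undirected edge counts as two arcs.

\paragraph{\textsc{Independent} DFVS.}
Compute a feedback vertex set $W$ of size at most $k$ in time $k^{\Oh(k)}\cdot n^{\Oh(1)}$~\cite{CLLOR}, and reject if there is none. Guess $X\cap W$ and let $T=W\setminus X$. Guess the order $\tau_1,\dots,\tau_q$ of $T$ in a topological order of $G-X$. Discard the guess if there is an arc $\tau_j\to\tau_{j'}$ with $j\ge j'$.

For each $i\in[q]$, the digraph $H$ contains a copy $G_i$ of the split graph of $G-T$, with unit arcs $e_v^i$. In $G_i$, add an infinite arc $s\to v^-$ whenever $v$ is an out-neighbor of some $\tau_j$ with $j\ge i$. Add an infinite arc $v^+\to t$ whenever $v$ is an in-neighbor of some $\tau_j$ with $j\le i$. The set $X$ is feasible. Every cycle of $G$ has a segment from some $\tau_j$ to some $\tau_{j'}$ with $j\ge j'$ and no internal vertex in $T$. Hence every feasible set is a feedback vertex set.

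Let $Z$ consist of the arcs of $E(X)$ whose tails are reachable from $s$ in $H-E(X)$. This is a star cut of size at most $k^2$. If $i<j$ and $e_v^j$ is early, then $e_v^i$ is early, so all indices are tied. By the minimality of $X$, every cut contained in $Z$ uses an arc of every $x\in X$. Thus $X$ is tame for $\kappa=k^2$, and Lemma~\ref{lem:tame} applies.

\paragraph{\textsc{Independent} \vmc.}
Compute a multicut $W$ of size at most $k$ by Theorem~\ref{thm:main}, and reject if there is none. Guess $X\cap W$ and let $T=W\setminus X$. Using Lemma~\ref{lem:partition}, guess $X_0\subseteq X$ and $T_1,\dots,T_q$. After deleting $X_0$, the components $L_i\supseteq T_i$ of $G-X$ satisfy $\sum_i|N(L_i)|\le3k$.

For each $i$, the digraph $H$ contains two copies $G_i$ and $G_{\bar\imath}$ of the split graph of $G$. The arcs of the vertices of $T$ are made infinite, and the remaining unit arcs are $e_v^i$ and $e_v^{\bar\imath}$. Add the following infinite arcs.
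\begin{itemize}
\item For $\tau\in T_i$: from $s$ to $\tau^-$ in $G_i$, and from $\tau^+$ in $G_{\bar\imath}$ to $t$.
\item For $\tau\in T\setminus T_i$: from $\tau^+$ in $G_i$ to $t$, and from $s$ to $\tau^-$ in $G_{\bar\imath}$.
\item For each request $(a,b)$, taken in both orders: from $a^+$ in $G_i$ to $b^-$ in $G_{\bar\imath}$.
\end{itemize}
Every feasible set $Y$ is a multicut. Otherwise, the ends $a,b$ of some request are joined in $G-Y$ by a path, and this path contains a vertex $\tau$ of some $T_i$. Going from $\tau$ to $a$ in $G_i$ and then from $b$ to $\tau$ in $G_{\bar\imath}$ gives an $s$--$t$ path that avoids $E(Y)$.

Let $Z=\{e_x^i,e_x^{\bar\imath}:i\in[q],\ x\in N(L_i)\}$, so $|Z|\le6k$. In $H-Z$, the vertex $s$ reaches $v^+$ in $G_i$ exactly when $v\in L_i$. Similarly, $v^-$ in $G_{\bar\imath}$ reaches $t$ exactly when $v\in L_i$. The set $L_i$ contains no request and no vertex of $T\setminus T_i$. Hence $Z$ is a cut.

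We show that $Z$ is minimal. Let $x\in X$. By the minimality of $X$, some request $(a,b)$ is joined by a path that meets $X$ only in $x$. This path also meets $T$, say on the side of $x$ that contains $b$. So $x\in N(L_j)$ and $b\in L_j$ for some $j$. Now let $i$ be any index with $x\in N(L_i)$. In $H-Z$, the tail of $e_x^i$ is reachable from $s$, and its head reaches $t$ as follows.
\begin{itemize}
\item If $i\ne j$, go through $L_j$ to $T_j$ inside $G_i$.
\item If $i=j$, follow the path to $a$ in $G_i$, cross to $b$ in $G_{\bar\imath}$, and go through $L_i$ to $T_i$.
\end{itemize}
So $Z\setminus\{e_x^i\}$ is not a cut. The same holds for $e_x^{\bar\imath}$. Indeed, $H$ and $Z$ are invariant under reversing all arcs while swapping $s$ with $t$, $G_i$ with $G_{\bar\imath}$, and $v^-$ with $v^+$.

For $v\notin X$, the arc $e_v^i$ is early exactly when $v\in L_i$. In that case $e_v^{\bar\imath}$ is late, and so is $e_v^j$ for every $j\ne i$. Hence $i$ is tied to $\bar\imath$ and to every other $j\in[q]$. The only cut contained in $Z$ is $Z$ itself, and it uses an arc of every $x\in X$. Thus $X$ is tame for $\kappa=6k$, and Lemma~\ref{lem:tame} applies. This proves Theorem~\ref{thm:matroid}.\qed

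\section{Conclusion}

We solved \vmc{} in time $2^{\Oh(k\log\log k)}\cdot n^{\Oh(1)}$, and we showed that it and DFVS remain \textsf{FPT} under a linear matroid constraint. We did not reach $2^{\Oh(k)}\cdot n^{\Oh(1)}$ for \vmc. The only remaining obstacle is shadow removal, where each of the $\Oh(\log k)$ phases protects $\Oh(k)$ new vertices. A single-exponential version of Theorem~\ref{thm:shadow} would give a single-exponential algorithm, with no change to Sections~\ref{sec:labels} and~\ref{sec:multicut}. It is also open whether Theorem~\ref{thm:shadow} extends to digraphs, and whether the algorithms of Theorem~\ref{thm:matroid} can be made single-exponential.

\end{document}
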